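\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\fo}{\lambda_{FO}}
\newcommand{\sw}{\lambda_{SW}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\wn}{wn}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Furuta--Ohta invariant and the Alexander polynomial}
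\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth $4$--manifold with the homology of $S^1\times S^3$ has a Seiberg--Witten invariant $\sw$. If its Alexander polynomial has no roots on the unit circle, it also has a degree zero Donaldson invariant $\fo$. We disprove the conjecture that $\fo=-\sw$ for all such manifolds. One of the counterexamples is an Inoue surface. We also compute both invariants for surgeries on ribbon $2$--knots, and find that their sum measures the asymmetry of the Alexander polynomial. The narrower form of the conjecture, in which the infinite cyclic cover is a homology sphere, remains open; we verify it for these surgeries.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed oriented smooth $4$--manifold with the integral homology of $S^1\times S^3$, and fix a generator $\alpha\in H^1(X;\Z)$. Each $z\in\C^*$ determines a local system $\C_z$ with holonomy $\gamma\mapsto z^{\alpha(\gamma)}$. We call $X$ \emph{admissible} if $H^1(X;\C_z)=0$ for all $z\ne1$ on the unit circle. Equivalently, the Alexander polynomial $\Delta$ of $X$, which is the order of the first homology of the infinite cyclic cover $\tilde X$, has no roots on that circle.

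Gauge theory assigns two numbers to an admissible manifold. The Furuta--Ohta invariant $\fo(X)$ is a signed count of irreducible flat $SU(2)$--connections, divided by four. The invariant $\sw(X)$ of Mrowka, Ruberman and Saveliev \cite{MRS} is a signed count of monopoles, corrected by the index of an end-periodic Dirac operator. It reduces modulo $2$ to the Rohlin invariant of $X$. The following is the version of Witten's conjecture for these manifolds.

\begin{conjecture}\label{C:main}
Every admissible $X$ satisfies $\fo(X)=-\sw(X)$.
\end{conjecture}

Furuta and Ohta \cite{FO} defined their invariant when $\tilde X$ has the integral homology of $S^3$, and the conjecture was made in \cite{MRS} under that hypothesis. Lin, Ruberman and Saveliev \cite{LRS1} extended the definition and the conjecture to admissible manifolds; see also Ma \cite{Ma}. The main evidence comes from mapping tori of finite order diffeomorphisms, in particular of the covering translations of branched covers of knots \cite{RS2,LRS1,LRS2}.

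\begin{theorem}\label{T:main}
Conjecture \ref{C:main} is false. For every $k\ge1$ there is an admissible manifold $X_k$ with
\[
\sw(X_k)=0\quad\text{and}\quad \fo(X_k)=\pm\,k/4.
\]
There is also an admissible Inoue surface for which $\sw$ is an integer and $\fo$ is not.
\end{theorem}

We detect the failure using an idea from the work of Ruberman and Saveliev on homology $4$--tori \cite{RS3}. They let $H^1(X;\Z_2)$ act on the moduli space, describe the shortest orbits in cohomological terms, and discard the other orbits after an equivariant perturbation. Here the group is generated by $\chi=\alpha\pmod 2$, and the short orbits are binary dihedral representations. Write $\Z_\chi$ for the integers twisted by $\chi$.

\begin{theorem}\label{T:parity}
If $X$ is admissible then $H_1(X;\Z_\chi)$ is finite of odd order, and
\[
4\,\fo(X)\equiv \tfrac12\,\bigl(|H_1(X;\Z_\chi)|-1\bigr)\pmod 2.
\]
\end{theorem}

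The right hand side can be odd when $\sw(X)$ is an integer, and this already disproves the conjecture. To find the size of the discrepancy, we compute both invariants for a large class of manifolds. Normalize $\Delta$ so that $\Delta(1)=1$, let $\wn(\Delta)$ be the winding number about the origin of its restriction to the unit circle, and set
\[
\nu(\Delta)=\Delta'(1)-\wn(\Delta).
\]
This integer is unchanged when $\Delta$ is multiplied by a power of $z$, and it changes sign under $z\mapsto z^{-1}$. It therefore vanishes if $\Delta$ is symmetric.

\begin{theorem}\label{T:double}
Let $W$ be a compact oriented smooth $4$--manifold with the homology of $S^1$, built from handles of index at most two. If the double $X$ of $W$ is admissible, then
\[
\sw(X)=0\quad\text{and}\quad \fo(X)=\pm\,\tfrac14\,\nu(\Delta).
\]
\end{theorem}

Surgery on any ribbon $2$--knot yields such a double, with $W$ the exterior of a ribbon disk. We stress that Theorem \ref{T:main} does not disprove the narrower conjecture of \cite{MRS}, whose hypothesis forces $\Delta=1$. On the contrary, Theorem \ref{T:double} proves that conjecture for all doubles as above.

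Theorem \ref{T:parity} is proved in Section \ref{S:orbits}. Most of the work on Theorem \ref{T:double} is in Section \ref{S:finite}, where we identify $4\fo(X)$ with a finite dimensional intersection number, signs included. That doubles are accessible through surgery on loops is an idea used in Floer homology by Daemi, Lidman, Vela-Vick and Wong \cite{DLVW}. The intersection number is evaluated in Section \ref{S:count}. It reduces to counting the projective representations of a torus group. There is just one, with values in the quaternion group, as in \cite{RS3} and in the work of Harper and Saveliev on links \cite{HS}.

\section{Algebraic topology}\label{S:top}

This section contains the consequences of admissibility that we need, and a description of the doubles. We write $G=SU(2)$, viewed as the unit quaternions, and $\g$ for its Lie algebra.

\subsection{Twisted homology}
Let $t$ be the generating covering translation of $\tilde X$. The exact sequence of an infinite cyclic cover \cite{Milnor} gives, for $z\ne1$,
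\begin{equation}\label{E:milnor}
H_1(X;\C_z)=H_1(\tilde X;\C)/(t-z),\qquad H_1(X;\Z_\chi)=H_1(\tilde X;\Z)/(t+1).
\end{equation}

\begin{lemma}\label{L:adm}
Suppose that $X$ is admissible.
\begin{enumerate}
\item[(a)] $H^*(X;\C_z)=0$ for all $z\ne1$ on the unit circle.
\item[(b)] $H_1(X;\Z_\chi)$ is finite of odd order.
\item[(c)] The reducible representations are open and closed in $\Hom(\pi_1X,G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups in (a) vanish in degrees $0$ and $1$, hence in degrees $3$ and $4$ by duality, and hence in degree $2$ because the Euler characteristic is zero.

We have $H_1(X;\Z_2)=\Z_2$ and $H_0(X;\Z_\chi)=\Z_2$. The universal coefficient theorem then gives $H_1(X;\Z_\chi)\otimes\Z_2=0$, which proves (b).

The reducible representations form a copy of $\Hom(\Z,G)=G$. At any one of them, the Zariski tangent space of $\Hom(\pi_1X,G)$ has dimension $\dim H^1(X;\ad\rho)+3-\dim H^0(X;\ad\rho)$, and this equals $3$ by (a). So near this copy of $G$ the representation variety lies in a $3$--manifold, and (c) follows.
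\end{proof}

\subsection{Doubles}\label{S:doubles}
Let $W$ be as in Theorem \ref{T:double}. We may assume that it has one $0$--handle, $m+1$ $1$--handles and $m\ge1$ $2$--handles. Its double is $X=\partial(W\times[0,1])$. Thus $\pi_1X=\pi_1W$, and $X$ has the homology of $S^1\times S^3$ by Lefschetz duality.

After handle slides, $\pi_1X$ is the quotient of the free group $F$ on $t,a_1,\dots,a_m$ by relators
\begin{equation}\label{E:rel}
r_j=a_jc_j,\qquad c_j\in[F,F],\qquad j=1,\dots,m.
\end{equation}
Let $J(z)$ be the matrix of Fox derivatives $\partial r_j/\partial a_k$, evaluated at $t=z$ and $a_1=\dots=a_m=1$. It presents $H_1(\tilde X;\Z)$. Since $J(1)=I$,
\begin{equation}\label{E:trace}
\Delta=\det J\quad\text{and}\quad \Delta'(1)=\tr J'(1).
\end{equation}

The manifold $X$ is obtained from $\#^{m+1}(S^1\times S^3)$ by surgery on loops representing the $r_j$. It therefore contains disjoint $2$--spheres $S_1,\dots,S_m$ with trivial normal bundles. Their complement has fundamental group $F$, and $r_j$ is a meridian of $S_j$.

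\section{The Seiberg--Witten invariant}\label{S:sw}

We recall the definition from \cite{MRS}. Choose a spin structure on $X$, a connected hypersurface $Y$ dual to $\alpha$, and a compact spin manifold $Z$ bounded by $Y$. Let $Z_+$ be the result of attaching to $Z$ the positive half of $\tilde X$. A metric $g$ and a perturbation $\beta$ form a regular pair if the blown-up Seiberg--Witten moduli space $\M(X,g,\beta)$ is regular and contains no reducibles. For such a pair, the Dirac operator on $Z_+$ is Fredholm from $L^2_1$ to $L^2$, and
\begin{equation}\label{E:sw}
\sw(X)=\#\M(X,g,\beta)-\ind_\C D^+(Z_+,g,\beta)-\tfrac18\sign Z
\end{equation}
depends only on the oriented manifold $X$ and on $\alpha$.

\begin{lemma}\label{L:integer}
If $Y$ can be chosen with $H_1(Y;\Z)$ torsion free, then $\sw(X)$ is an integer.
\end{lemma}

\begin{proof}
We may take $Z$ simply connected. Its intersection form is even and has the torsion free cokernel $H_1(Y;\Z)$. It is thus the sum of a zero form and an even unimodular form, so $8$ divides $\sign Z$.
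\end{proof}

\begin{proposition}\label{P:sw}
If $X$ is a double as in Section \ref{S:doubles}, then $\sw(X)=0$.
\end{proposition}

\begin{proof}
Since $X$ is obtained from $S^4$ by surgeries of codimension at least three, it has a metric $g$ of positive scalar curvature \cite{GL}. The Weitzenb\"ock formula shows that $\M(X,g,0)$ is empty for both orientations of $X$. In particular $(g,0)$ is regular for both.

Reverse the orientation of $X$, keeping $\alpha$ fixed. This replaces $Z_+$ by $-Z_+$, so it changes the sign of $\sign Z$ and replaces $D^+$ by its adjoint $D^-$. Hence $\sw(-X)=-\sw(X)$ by \eqref{E:sw}. On the other hand, the reflection of the double is an orientation preserving diffeomorphism $X\to-X$ which fixes $\alpha$. Hence $\sw(-X)=\sw(X)$.
\end{proof}

\section{The Furuta--Ohta invariant}\label{S:fo}

Let $X$ be admissible and fix a metric on it. Write $\Omega^k$ for the $\g$--valued $k$--forms of class $L^2_{l+1-k}$, where $l\ge3$, and $\Omega^+\subset\Omega^2$ for the self-dual ones. Let $\B^*$ be the space of gauge equivalence classes of irreducible $L^2_l$ connections on the trivial $G$--bundle, and let $\E\to\B^*$ be the associated bundle with fiber $\Omega^+$.

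The self-dual curvature is a Fredholm section $F^+$ of $\E$, of index $-3(1-b_1+b^+)=0$. Its derivative at a zero $A$ is
\[
d_A^+:\ker d_A^*\to\Omega^+,
\]
and the determinant line bundle of this family of operators over $\B^*$ is oriented by $\alpha$, see \cite{Don}. By Chern--Weil theory the zero set $\M^*$ consists of flat connections, so it is the space of conjugacy classes of irreducible representations $\pi_1X\to G$. It is compact by Lemma \ref{L:adm}(c). By definition,
\[
\fo(X)=\tfrac14\,\#\M^*,
\]
where $\#\M^*$ is the signed count of zeros after a small generic perturbation.

This count is the local degree of an oriented Fredholm section along a compact zero set. The definition in \cite{FO,RS2,LRS1} uses holonomy perturbations, but any small perturbation with compact derivative near $\M^*$ gives the same count, by the cobordism along a path of perturbations. We will use perturbations of finite rank.

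\begin{lemma}\label{L:reduce}
Let $M\subset\B^*$ be a finite dimensional submanifold containing $\M^*$, and let $V\subset\E|_M$ be a subbundle of finite rank with $F^+(M)\subset V$. Suppose that at every $A\in\M^*$ the derivative of $F^+$ is transverse to $V$, and that the preimage of $V$ is $T_AM$. Then $\#\M^*$ is the degree of $F^+|_M$ along $\M^*$, computed with the induced orientation of $\det TM\otimes\det V^*$.
\end{lemma}

\begin{proof}
Extend $V$ to a neighborhood of $\M^*$. The induced section of $\E/V$ is transverse to zero near $\M^*$. Its zero set is then a manifold which contains $M$ and has the same dimension, so the two agree near $\M^*$. Now perturb $F^+$ by a section of $V$.
\end{proof}

\section{The one--orbits}\label{S:orbits}

Let $\R_\chi$ be the flat real line bundle with holonomy $\chi$. Tensoring with $\R_\chi$ changes neither $c_2$ nor the adjoint connection. It therefore defines an involution of $\B^*$ which lifts to $\E$ and commutes with $F^+$. On representations it is given by $\rho\mapsto\chi\rho$. We study its fixed points in $\M^*$.

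\subsection{The number of one--orbits}
The following count is familiar for classical knot groups, see Klassen \cite{Kl}.

\begin{lemma}\label{L:dihedral}
The involution has $\frac12(|H_1(X;\Z_\chi)|-1)$ fixed points in $\M^*$.
\end{lemma}

\begin{proof}
Let $\rho$ be irreducible with $u\rho u^{-1}=\chi\rho$. The element $u$ is not central, it is unique up to sign, and $u^2$ is central. After conjugation we may assume that $u=i$. Then
\[
\rho(\gamma)=\phi(\gamma)\,j^{\alpha(\gamma)},
\]
where $\phi$ is a cocycle with values in $U(1)$ twisted by $\chi$. Conversely, every such cocycle gives a representation with $i\rho i^{-1}=\chi\rho$.

By the uniqueness of $\pm u$, two irreducible representations of this form can only be conjugate by an element of $U(1)\cup U(1)j$. Conjugation by $U(1)$ changes $\phi$ by an arbitrary coboundary, and conjugation by $j$ inverts it. The representation is reducible exactly when it factors through $H_1(X;\Z)=\Z$, that is, when $\phi$ is a coboundary. So the fixed points correspond to the non-trivial elements of
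\[
H^1(X;U(1)_\chi)=\Hom(H_1(X;\Z_\chi),U(1))
\]
taken up to inversion. This group has odd order by Lemma \ref{L:adm}(b).
\end{proof}

\subsection{Equivariant perturbations}
At a fixed point $A$, the involution acts on the slice $\ker d_A^*$ and on $\Omega^+$ by $\Ad u$. The $(+1)$--eigenbundle of $\Ad u$ is $\R_\chi$, and $H^*(X;\R_\chi)=0$ by Lemma \ref{L:adm}(a). Consequently the involution acts by $-1$ on both $H^1(X;\ad A)$ and $H^2_+(X;\ad A)$. In the language of \cite[Section 7]{RS3}, the fixed points are non-degenerate in the tangential direction, and only a normal perturbation is needed.

\begin{proof}[Proof of Theorem \ref{T:parity}]
At each fixed point $A\in\M^*$, choose a linear isomorphism $\psi:H^1(X;\ad A)\to H^2_+(X;\ad A)$. One exists because the index is zero. Let $\pi$ be the orthogonal projection of the slice onto $H^1(X;\ad A)$. In a small neighborhood of $A$, add to $F^+$ the term
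\[
A+a\longmapsto \varepsilon\,\beta(\|a\|)\,\psi(\pi a),
\]
where $\varepsilon>0$ is small and $\beta$ is a cut-off function equal to $1$ near zero.

This term is equivariant, and it makes $A$ a non-degenerate zero. It vanishes on the fixed set of the involution, so it creates no new fixed zeros. The remaining zeros near $\M^*$ form a compact set on which the involution acts freely. Make the section transverse there by pulling back a perturbation from the quotient. These zeros then occur in pairs, and the theorem follows from Lemma \ref{L:dihedral}.
\end{proof}

\section{Reduction to finite dimensions}\label{S:finite}

In this section and the next, $X$ is an admissible double with relators \eqref{E:rel}. Let $\A\subset G^{m+1}=\Hom(F,G)$ be the set of commuting tuples, and let
\[
\RR=(G^{m+1}-\A)/SO(3).
\]
This is an oriented manifold of dimension $3m$, with tangent spaces $H^1(F;\ad\rho)$. It is connected because $\A$ has codimension $2m\ge2$.

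Let $\GG\to\RR$ be the bundle of groups associated with the conjugation action on $G$. Every word in $F$ defines a section of $\GG$. The section $r=(r_1,\dots,r_m)$ of the fiber product $\GG^m$ meets the identity section in the compact set $\M^*$. Denote their intersection number by $N(r)$.

\begin{proposition}\label{P:finite}
$\#\M^*=\pm N(r)$.
\end{proposition}

Each component of $\M^*$ contributes the same amount to the two sides, up to sign, by Lemma \ref{L:reduce}. The point is that this sign is the same for all components. To prove it we must pass through connections which are not flat.

\subsection{Special connections}
Identify a neighborhood $U_j$ of $S_j$ with $S^2\times D$, where $D=\{y\in\C:|y|\le4\}$. Consider the disks
\[
D_0=\{|y|\le1\},\qquad D_1=\{|y+2|\le\tfrac12\},\qquad E=\{|y+1|\le2\}.
\]
The first two are disjoint and contained in $E$, and $\partial D_0$ touches $\partial E$ at $y=1$. Let $X'$ and $X^\circ$ be obtained from $X$ by removing from every $U_j$ the interior of $S^2\times D_0$ and of $S^2\times E$, respectively. The inclusion $X^\circ\subset X'$ is a homotopy equivalence, and $\pi_1X^\circ=F$. Choose a point $x_j\in S^2\times\{1\}\subset U_j$ for each $j$, and let $\mathbf x=\{x_1,\dots,x_m\}$. Fix a $2$--form $\omega$ on $D$ with integral one and support in the interior of $D_1$.

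Call a smooth connection $A$ \emph{special} if it is flat near $X'$, with irreducible holonomy there, and on each $U_j$ it is isomorphic to the pull back of a connection on $D$. Irreducible flat connections on $X$ are special because $S^2$ is simply connected.

Any two irreducible flat connections are joined, up to gauge equivalence, by a path of special connections. To see this, join their holonomies by a path in $G^{m+1}-\A$. This gives a path of flat connections near $X'$, which on $U_j\cap X'$ are pulled back from an annulus. Together with the given connections at the two ends, it extends over $D\times[0,1]$, since $G$--bundles on $\partial(D\times[0,1])$ are trivial.

Let $A$ be special. Over $U_j$, the bundle is trivialized along each sphere $S^2\times\{y\}$ by parallel transport. So a section $f$ has an average $\bar f$ over the spheres, which is a section over $D$. Averaging the $D$--components of a $1$--form $a$ similarly gives a $1$--form $\bar a$ on $D$. We write $a^S$ for the restriction of $a$ to the spheres, and give the spheres the round metric. Set
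\[
\Omega^0_0=\{f\in\Omega^0:\ \bar f(1)=0\text{ in each }U_j\},
\]
a subspace of codimension $3m$.

For $a\in\Omega^1$, define a section $Pa=P_1a+P_2a$ over each copy of $S^2\times D_0$ as follows.
\begin{itemize}
\item $P_1a$ has average zero and satisfies $d^*d(P_1a)=d^*a^S$ on each sphere.
\item $P_2a$ is constant on the spheres. Its value at $y$ is the integral of $\bar a$ along the segment from $1$ to $y$, formed using parallel transport to $y$.
\end{itemize}
Then
\begin{equation}\label{E:P}
P(d_Af)=f\quad\text{over }D_0,\qquad\text{for all } f\in\Omega^0_0.
\end{equation}
The operator $P$ is bounded in $L^2_n$ for each $n\ge2$. For $P_1$ this is clear. For $P_2$ it holds because $L^2_n(D_0)\subset C^0$, so that pull backs by the contractions $y\mapsto1+s(y-1)$, $0<s\le1$, are uniformly bounded in $L^2_n$.

The curvature $F_A$ is supported inside the sets $S^2\times D_0$, so we may define
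\[
La=d_Aa-[F_A,Pa]\in\Omega^2.
\]
This is a compact perturbation of $d_A$, and it equals $d_A$ if $A$ is flat. By \eqref{E:P} it vanishes on $d_A\Omega^0_0$. The space $\Omega^1/d_A\Omega^0_0$ is isomorphic to $\ker d_A^*\oplus\g^m$, and so the self-dual part of $L$ is a Fredholm operator
\[
L^+:\Omega^1/d_A\Omega^0_0\to\Omega^+\quad\text{of index }3m.
\]

\subsection{The linear problem}
Let $V\cong\g^m$ be the space of $2$--forms which equal $\omega\otimes\eta_j$ on $U_j$, with $\eta_j$ parallel over $S^2\times D_1$, and vanish outside the $U_j$. Each $v\in V$ satisfies $d_Av=0$ and $\tr(v\wedge v)=0$. By the latter, $V$ projects isomorphically onto its image $V^+\subset\Omega^+$. Let
\[
H_A=(L^+)^{-1}(V^+)\subset\Omega^1/d_A\Omega^0_0.
\]

\begin{lemma}\label{L:linear}
If $L^+a=v^+$ with $v\in V$, then $La=v$. Moreover, $L^+$ is transverse to $V^+$, and there is an isomorphism
\[
H_A\to H^1(X^\circ,\mathbf x;\ad A),\qquad a\mapsto[(a-d_Af)|_{X^\circ}],
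\]
where $f$ is any section with $f(x_j)=(Pa)(x_j)$ for all $j$.
\end{lemma}

\begin{proof}
Changing $a$ by an element of $d_A\Omega^0_0$, we may assume that $d_A^*a$ is smooth. Then $a$ is smooth by elliptic regularity and the boundedness of $P$. Extend $Pa$ to a smooth $f\in\Omega^0_0$ and replace $a$ by $a-d_Af$. By \eqref{E:P} we now have $Pa=0$, and hence $La=d_Aa$.

Stokes' theorem gives
\[
\int_X\tr(d_Aa\wedge d_Aa)=\pm\int_X\tr(F_A\wedge[a\wedge a]).
\]
Since $F_A$ is pulled back from $D_0$, only $a^S$ contributes on the right. The condition $P_1a=0$ says that $a^S=*dh$ on each sphere over $D_0$, for some function $h$. Therefore $[a^S\wedge a^S]=[dh\wedge dh]$ has integral zero over each such sphere, and the right hand side vanishes. We also have $\int\tr(d_Aa\wedge v)=0$ and $\tr(v\wedge v)=0$. The form $d_Aa-v$ is thus anti-self-dual with square of integral zero, and so $d_Aa=v$. This proves the first claim, and shows that the map in the statement is defined.

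Next we show that $a$ vanishes over $D_0$, where $d_Aa=0$. There $a^S$ is closed and coclosed, hence zero. The mixed components of $d_Aa=0$ then say that $a$ is the pull back of $\bar a$. Since $P_2a=0$, the form $\bar a$ vanishes on the radial vector field $R$ centered at $y=1$. In radial gauge, the equation $d_A\bar a=0$ gives $\mathcal L_R\bar a=0$. A smooth $1$--form invariant under the contractions toward a point is zero, so $\bar a=0$.

Suppose now that $a$ maps to zero. Then $a=d_Af$ on $X^\circ$ for some $f$ vanishing on $\mathbf x$. The region between $\partial D_0$ and $\partial E$, cut open at $y=1$, is a disk over which $A$ is flat. Apply Stokes' theorem to the equation $d_Aa=\omega\otimes\eta_j$ on the copy of this disk through $x_j$. The boundary integral along $\partial D_0$ vanishes because $a$ does, and the one along $\partial E$ vanishes because $f(x_j)=0$. Hence $\eta_j=0$ for all $j$.

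So $a$ is closed on $X'$, and $a=d_Af$ there, again with $f$ vanishing on $\mathbf x$. On $\partial X'$ the section $f$ is parallel, hence zero. Its extension by zero has the smooth weak derivative $d_Af=a$, so it is smooth and lies in $\Omega^0_0$. This proves injectivity.

Finally, irreducibility gives an exact sequence
\begin{equation}\label{E:pair}
0\to\g^m\to H^1(X^\circ,\mathbf x;\ad A)\to H^1(F;\ad A)\to0,
\end{equation}
whose middle term has dimension $6m$. The index of $L^+$ shows that the dimension of $H_A$ is $6m$ plus the codimension of $\operatorname{im}L^++V^+$. By injectivity, this codimension is zero and the map is onto.
\end{proof}

If $A$ is flat, then $H_A$ contains $d_A\Omega^0/d_A\Omega^0_0=\g^m$, and the isomorphism of the lemma carries this subspace to the first term of \eqref{E:pair}. Passing to quotients, we see that restriction to $X^\circ$ gives an isomorphism
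\begin{equation}\label{E:flat}
\{a\in\Omega^1:d_A^+a\in V^+\}/d_A\Omega^0\cong H^1(F;\ad A)=T_A\RR.
\end{equation}

\subsection{Proof of Proposition \ref{P:finite}}
Let $M\subset\RR$ be a small neighborhood of $\M^*$, and choose a $1$--form $\vartheta$ on $D$ with $d\vartheta=\omega$. For $[\rho]\in M$, put $\xi_j=-\log\rho(r_j)$. The connection $\xi_j\vartheta$ on $U_j$ is flat outside $S^2\times D_1$, and its holonomy around $\partial E$ is $\rho(r_j)$. Glue these connections to the flat connection on $X^\circ$ with holonomy $\rho$. This embeds $M$ into $\B^*$; a left inverse is given by the holonomy on $X^\circ$.

Over $M$, the self-dual parts of the forms $\omega\otimes\eta_j$, with $\eta_j$ constant in the given trivialization of $U_j$, span a subbundle of $\E$. It agrees with $V^+$ along $\M^*$. The section $F^+|_M$ takes values in this subbundle, and its components are the $\xi_j$. Lemma \ref{L:linear} and \eqref{E:flat} verify the hypotheses of Lemma \ref{L:reduce}. So $\#\M^*$ is the degree of $-\log r$ along $\M^*$, computed with the orientation that $\det d_A^+$ induces on
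\begin{equation}\label{E:line}
\det T_A\RR\otimes\det(\g^m)^*.
\end{equation}
This line also has a standard orientation, the one used to define $N(r)$. It remains to show that the ratio of the two is the same at any two points $A_0,A_1\in\M^*$.

Join these points by a path $A_s$ of special connections. The operators $L^+$ and $d_A^+\oplus0$ on $\ker d_A^*\oplus\g^m$ differ by a compact operator, which vanishes at $s=0$ and $s=1$. The linear homotopy between them thus transfers the orientation of $\det d_A^+$ to a continuous orientation of $\det L^+$ along the path. On the other hand, Lemma \ref{L:linear} and \eqref{E:pair} give isomorphisms, continuous in $s$,
\[
\det L^+\cong\det H_A\otimes\det V^*\cong\det\g^m\otimes\det T\RR\otimes\det(\g^m)^*.
\]
These provide a second continuous orientation. The ratio of the two is constant along the path. By the discussion leading to \eqref{E:flat}, its values at the ends are the ratios of the two orientations of \eqref{E:line} at $A_0$ and $A_1$, up to a fixed sign. \qed

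\section{Counting representations}\label{S:count}

\begin{proposition}\label{P:count}
$N(r)=\pm\,\nu(\Delta)$.
\end{proposition}

Conjugating $r_1$ by $t^k$ multiplies $\Delta$ by $z^k$, and changes neither $N(r)$ nor $\nu(\Delta)$. We therefore assume that $\wn(\Delta)=0$, and prove that $N(r)=\pm\Delta'(1)$.

\subsection{A deformation near the reducibles}
View $r$ as a conjugation equivariant map $G^{m+1}\to G^m$. It agrees on $\A$ with the projection $r^0=(a_1,\dots,a_m)$.

\begin{lemma}\label{L:deform}
There is an equivariant homotopy, constant on $\A$ and near the irreducible solutions of $r=1$, from $r$ to a map $r'$ which equals $r^0$ near $\A$ and has the same preimage of $1$ as $r$.
\end{lemma}

\begin{proof}
Near $G\times\{1\}$, write $a_j=\exp v_j$. Then
\[
\log r=J(\Ad t)\,v+O(|v|^2).
\]
Let $t=\exp(\theta e)$, with $e$ a unit imaginary quaternion and $0\le\theta\le\pi$. The operator $J(\Ad t)$ is the identity on $(\R e)^m$. On $(e^\perp)^m$, with the complex structure given by $e$, it is $J(e^{2i\theta})$.

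Since $\wn(\det J)=0$, the loop $J:S^1\to GL_m(\C)$ can be contracted through loops with value $I$ at $z=1$. Substituting these loops for $J$ in the above description gives an equivariant homotopy from $J(\Ad t)$ to the identity, through invertible operators.

For $|v|\le\delta$, first deform $\log r$ linearly to $J(\Ad t)v$, and then apply this homotopy to reach $v$. If $\delta$ is small, no zeros with $v\ne0$ occur. The deformation is constant on $\A$, where $\Ad t$ fixes $v$. Cutting off the homotopy parameter by a function of $|v|$, we obtain a map with components $a_jc_j''$. It has the same preimage of $1$ as $r$, and $c_j''=1$ both on $\A$ and near $G\times\{1\}$.

Now replace $c_j''$ by $\exp(\phi\log c''_j)$ near $\A$. Here $\phi$ is an invariant cut-off function which vanishes near $\A$ and equals $1$ outside a small neighborhood of it. This creates no new preimages of $1$, because $r^0$ is bounded away from $1$ outside any neighborhood of $G\times\{1\}$.
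\end{proof}

Write $r_j'=a_jc_j'$. As a section of $\GG$, each $c_j'$ equals $1$ outside a compact set, and $N(r)$ is the total intersection number of $r'$ with the identity section. We may smooth the $c_j'$ without changing this number.

\subsection{Reduction to two generators}
Let $\tau_+$ and $\tau_-$ be closed $3$--forms on $\GG$ with fiber integral one, supported near the sections $1$ and $-1$ respectively. The sections $a_j$ are never all equal to $1$ on $\RR$. So we can choose the support of $\tau_+$ thin enough that
\begin{equation}\label{E:zero}
a_1^*\tau_+\wedge\dots\wedge a_m^*\tau_+=0.
\end{equation}

Let $\mu,p_1,p_2:\GG\times_\RR\GG\to\GG$ be the multiplication and the two projections. By the Thom isomorphism, a class in $H^3(\GG\times_\RR\GG,\GG\times_\RR1;\R)$ is determined by its integral over one fiber of $p_1$. In this group we therefore have
\begin{equation}\label{E:add}
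[\mu^*\tau_\pm-p_1^*\tau_\pm]=[p_2^*\tau_-].
\end{equation}

We draw two conclusions. First, the compactly supported form
\[
\delta_j=(r_j')^*\tau_+-a_j^*\tau_+
\]
represents $[(c_j')^*\tau_-]\in H^3_c(\RR;\R)$. This class equals $[c_j^*\tau_-]$, because $c_j'$ and $c_j$ are homotopic through maps equal to $1$ on the compact set $\A$. Second, $u\mapsto[u^*\tau_-]$ is a homomorphism from the group of all sections of $\GG$ to $H^3(\RR;\R)$. Since $c_j\in[F,F]$, the form $\delta_j$ is exact, although its primitive need not have compact support.

Now expand
\[
N(r)=\int_\RR(a_1^*\tau_++\delta_1)\wedge\dots\wedge(a_m^*\tau_++\delta_m).
\]
The term containing no $\delta_j$ vanishes by \eqref{E:zero}. A term containing two or more has integral zero, because one of them is exact and another has compact support.

Consider the term containing only $\delta_k$. The sections $a_j$ with $j\ne k$ meet the identity transversely along the closed submanifold $\RR_k\subset\RR$ of irreducible pairs $(t,a_k)$. Hence
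\begin{equation}\label{E:sum}
N(r)=\pm\sum_{k=1}^m\int_{\RR_k}c_k^*\tau_-,
\end{equation}
where each $\RR_k$ is oriented as the space of irreducible representations of the free group $F_2=\langle t,a\rangle$. The sign does not depend on $k$. Indeed, interchanging two of the $a_j$ reverses the orientation of $\RR$, and also changes the sign of the product of $3$--forms.

\subsection{The quaternion representation}
For $c\in[F_2,F_2]$, let $I(c)$ be the integral of $c^*\tau_-$ over the space of irreducible pairs. Equivalently, $I(c)$ is the intersection number of $c$ with the section $-1$.

\begin{lemma}\label{L:quat}
Let $J_c(z)$ be the Fox derivative $\partial c/\partial a$ at $t=z$ and $a=1$. Then $I(c)=\pm J_c'(1)$, with a sign independent of $c$.
\end{lemma}

\begin{proof}
The map $I$ is a homomorphism by \eqref{E:add}. It is invariant under conjugation by $F_2$, because conjugation fixes $-1$ and preserves the orientation of the fibers. The map $c\mapsto J_c'(1)$ is also a homomorphism, and it is conjugation invariant because $J_c(1)=0$. Since $[F_2,F_2]$ is normally generated by $[t,a]$, it suffices to compare the two maps on this element.

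We have $J_{[t,a]}(z)=z-1$, with derivative $1$. The solutions of $[t,a]=-1$ are the pairs of orthogonal unit imaginary quaternions, and they form the single conjugacy class of $(i,j)$. At this pair, the cokernel of the derivative of the commutator map is dual to the subspace of $\g$ fixed by $\Ad i$ and $\Ad j$, which is zero. Thus $I([t,a])=\pm1$.
\end{proof}

The restriction of $c_k$ to $\RR_k$ is the word $c$ obtained by setting $a_j=1$ for $j\ne k$, and $J_{kk}=1+J_c$. Combining \eqref{E:sum}, Lemma \ref{L:quat} and \eqref{E:trace}, we get
\[
N(r)=\pm\tr J'(1)=\pm\Delta'(1).
\]
This proves Proposition \ref{P:count}.

\section{Proofs of Theorems \ref{T:main} and \ref{T:double}}

The statement of Theorem \ref{T:double} about $\sw$ is Proposition \ref{P:sw}. The statement about $\fo$ follows from Propositions \ref{P:finite} and \ref{P:count}.

For Theorem \ref{T:main}, let $W_k$ have two $1$--handles and one $2$--handle, attached with any framing along a curve representing
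\[
r=a^{k+1}\,t\,a^{-k}\,t^{-1}.
\]
Let $X_k$ be its double. Then $\Delta(z)=k+1-kz$. The only root lies outside the unit disk, so $X_k$ is admissible, $\wn(\Delta)=0$ and $\nu(\Delta)=-k$. By Theorem \ref{T:double}, $\sw(X_k)=0$ and $\fo(X_k)=\pm k/4$.

Next, let $B_k\in SL_3(\Z)$ be the companion matrix of
\[
p_k(z)=z^3-kz^2+(k-1)z-1,\qquad k\ge1,
\]
and let $T_k$ be the $T^3$--bundle over the circle with monodromy $B_k$. These manifolds were studied by Cappell and Shaneson \cite{CS}. Since $p_k(1)=-1$, the manifold $T_k$ has the homology of $S^1\times S^3$.

The polynomial $p_k$ has no roots on the unit circle. Indeed, $\pm1$ are not roots, and a conjugate pair on the circle would force the third root to be $1$. So $T_k$ is admissible. By \eqref{E:milnor}, the order of $H_1(T_k;\Z_\chi)$ is $|p_k(-1)|=2k+1$. Theorem \ref{T:parity}, and Lemma \ref{L:integer} with $Y=T^3$, now give
\[
4\,\fo(T_k)\equiv k\pmod2\quad\text{and}\quad\sw(T_k)\in\Z.
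\]
Thus $T_k$ is a counterexample whenever $k$ is odd. Finally, $p_1(z)=z^3-z^2-1$ has one real root, which exceeds $1$, and two non-real roots. Therefore $T_1$ is diffeomorphic to an Inoue surface \cite{In}. \qed

\section{An example}

The flat connections on $X_k$ can be listed by hand, which gives a check on Theorem \ref{T:double}. The group of $X_1$ is that of a well known $2$--knot of Fox \cite{Fox}.

Let $\rho$ be irreducible, and conjugate it so that $\rho(a)=e^{i\phi}\ne\pm1$. The relation makes $e^{ik\phi}$ and $e^{i(k+1)\phi}$ conjugate. They are not equal, so they are inverse to each other, and $\rho(a)^{2k+1}=1$. Then $\rho(a)^k$ is not central, and $\rho(t)$ inverts it. After a further conjugation, $\rho(t)=j$. Thus $\M^*$ consists of $k$ points, all of them binary dihedral, in agreement with Lemma \ref{L:dihedral}.

At each point, $\ad\rho$ is the sum of $\R_\chi$ and a plane on which $a$ acts by a non-trivial rotation of odd order. The first summand has no cohomology. A cocycle with values in the second can be changed by a coboundary so as to vanish on $a$. The relation then says that its value on $t$ is fixed by $a^{k+1}$, so this value is zero as well. All $k$ points are therefore non-degenerate, and Theorem \ref{T:double} says that they have the same sign. For $k=1$ no signs are involved, and we recover $\fo(X_1)=\pm1/4$ directly.

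\begin{remark}
Two properties of Casson's invariant which are expected of $\fo$, see \cite{FO,RSs}, also fail for admissible manifolds. The manifold $X_4$ has $\fo=\pm1$, while its Rohlin invariant is $\sw(X_4)=0\pmod2$. And the reflection of the double gives $\fo(-X_k)=\fo(X_k)\ne0$, so $\fo$ need not change sign with the orientation. For the same reason, Conjecture \ref{C:main} cannot be repaired by adding an invariant that does change sign.
\end{remark}

\begin{remark}
Theorem \ref{T:double} suggests that the correct statement for admissible manifolds is
\[
\fo(X)+\sw(X)=\pm\,\tfrac14\,\nu(\Delta).
\]
This would contain the conjecture of \cite{MRS}. We have proved it only for doubles.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CS} S.~Cappell, J.~Shaneson, \emph{Some new four-manifolds}, Ann. of Math. 104 (1976) 61--72.

\bibitem{DLVW} A.~Daemi, T.~Lidman, D.~S.~Vela-Vick, C.-M.~M.~Wong, \emph{Ribbon homology cobordisms}, Adv. Math. 408 (2022) 108580.

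\bibitem{Don} S.~K.~Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$--manifold topology}, J. Differential Geom. 26 (1987) 397--428.

\bibitem{Fox} R.~H.~Fox, \emph{A quick trip through knot theory}, in: Topology of $3$--manifolds and related topics, Prentice-Hall (1962) 120--167.

\bibitem{FO} M.~Furuta, H.~Ohta, \emph{Differentiable structures on punctured $4$--manifolds}, Topology Appl. 51 (1993) 291--301.

\bibitem{GL} M.~Gromov, H.~B.~Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980) 423--434.

\bibitem{HS} E.~Harper, N.~Saveliev, \emph{A Casson--Lin type invariant for links}, Pacific J. Math. 248 (2010) 139--154.

\bibitem{In} M.~Inoue, \emph{On surfaces of class $\mathrm{VII}_0$}, Invent. Math. 24 (1974) 269--310.

\bibitem{Kl} E.~Klassen, \emph{Representations of knot groups in $SU(2)$}, Trans. Amer. Math. Soc. 326 (1991) 795--828.

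\bibitem{LRS1} J.~Lin, D.~Ruberman, N.~Saveliev, \emph{On the Fr{\o}yshov invariant and monopole Lefschetz number}, J. Differential Geom. 123 (2023) 523--593.

\bibitem{LRS2} J.~Lin, D.~Ruberman, N.~Saveliev, \emph{On the monopole Lefschetz number of finite-order diffeomorphisms}, Geom. Topol. 25 (2021) 3591--3628.

\bibitem{Ma} L.~Ma, \emph{Surgery and excision for Furuta--Ohta invariants on homology $S^1\times S^3$}, preprint (2020).

\bibitem{Milnor} J.~Milnor, \emph{Infinite cyclic coverings}, in: Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt (1968) 115--133.

\bibitem{MRS} T.~Mrowka, D.~Ruberman, N.~Saveliev, \emph{Seiberg--Witten equations, end-periodic Dirac operators, and a lift of Rohlin's invariant}, J. Differential Geom. 88 (2011) 333--377.

\bibitem{RS2} D.~Ruberman, N.~Saveliev, \emph{Rohlin's invariant and gauge theory II. Mapping tori}, Geom. Topol. 8 (2004) 35--76.

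\bibitem{RS3} D.~Ruberman, N.~Saveliev, \emph{Rohlin's invariant and gauge theory III. Homology $4$--tori}, Geom. Topol. 9 (2005) 2079--2127.

\bibitem{RSs} D.~Ruberman, N.~Saveliev, \emph{Casson-type invariants in dimension four}, in: Geometry and Topology of Manifolds, Fields Inst. Commun. 47, Amer. Math. Soc. (2005).

\end{thebibliography}

\end{document}
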